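\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\td}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ul}{\underline}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[]{On conformally ALE self-dual Einstein gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the conformally ALE self-dual Einstein gravitational instantons with negative cosmological constant, assuming neither toric symmetry nor any condition on fixed points. They correspond bijectively to an explicit list of weighted graphs. Those with no fixed point beyond the conformal boundary are the Calderbank--Pedersen--Singer instantons. The rest are further toric multipole solutions and an infinite family of non-toric instantons. We also show that the ALE asymptotics need not be assumed: a complete non-parabolic scalar-flat K\"ahler extension suffices.
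\end{abstract}

\maketitle

\section{Introduction}

By a gravitational instanton we mean a connected complete Riemannian four-manifold $(M,g)$ with ${\rm Ric}_g=\lambda g$. It is self-dual if one half of its Weyl tensor vanishes. For $\lambda>0$ the only self-dual examples are $S^4$ and $\mathbb{CP}^2$, and for $\lambda=0$ they are locally hyper-K\"ahler. For $\lambda<0$ they come in infinite-dimensional families, and one would like to single out canonical members. We fix $\lambda=-3$ throughout.

A Killing field $\xi$ of a self-dual Einstein metric $g$ determines a function $z$ for which $\hat g=z^2g$ is scalar-flat K\"ahler \cite{Prz,Tod}. Araneda, Lucietti and Rallabhandi \cite{ALR} call $(M,g)$ \emph{conformally ALE} if $\hat g$ continues through the conformal boundary $z=0$ to an asymptotically locally Euclidean (ALE) K\"ahler surface $\hat M$ (Definition \ref{def:ext}). The basic examples are the multipole metrics of Calderbank and Pedersen \cite{CP} which Calderbank and Singer \cite{CS}, building on work of Joyce \cite{Joyce}, placed on resolutions of cyclic quotient singularities. The main theorem of \cite{ALR} says that there are no others, provided that $\hat M$ is toric and that the torus has no fixed point outside $M$.

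In this paper we remove both provisos. The answer involves the following graphs, in which a vertex of weight $l$ stands for a sphere of self-intersection $-l$. The determinant of a string $(l_1,\dots,l_k)$ is that of the tridiagonal matrix with diagonal entries $l_i$ and adjacent entries $-1$.

\begin{definition}
A weighted graph is \emph{admissible} if it is one of the following, where all $l_i\geq3$ are integers.
\begin{itemize}
\item[(A)] A string $(l_1,\dots,l_k)$ with $k\geq0$.
\item[(B)] A string $(l_1,\dots,l_k,1)$ or $(1,l_1,\dots,l_k,1)$ with $k\geq2$.
\item[(C)] A star with central weight $b\geq3$ and three arms. Read outwards, each arm has the form $(l_1,\dots,l_k)$ or $(l_1,\dots,l_k,1)$ with $k\geq1$, and the determinants of the arms satisfy $1/p_1+1/p_2+1/p_3>1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Isometry classes of conformally ALE self-dual Einstein gravitational instantons with $\lambda=-3$ are in bijection with isomorphism classes of admissible graphs. The extension $\hat M$ is the plumbing on the graph, and $M$ is the plumbing on the vertices of weight at least $3$. The field $\xi$ is periodic and has one zero outside $M$ for each vertex of weight $1$. Furthermore:
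\begin{enumerate}
\item type (A) gives the Calderbank--Pedersen--Singer instantons, with hyperbolic space for $k=0$;
\item type (B) gives further toric instantons, namely the multipoles \eqref{eq:multi};
\item type (C) gives instantons which admit no isometric action of a two-torus.
\end{enumerate}
\end{theorem}

Some arm of an admissible star has determinant $2$, and the only such arm is $(3,1)$. Thus the graphs without a vertex of weight $1$ are exactly those of type (A).

\begin{cor}
A conformally ALE self-dual Einstein instanton whose Killing field has no zero outside $M$ is toric, and is a Calderbank--Pedersen--Singer instanton.
\end{cor}

So the toric hypothesis in \cite{ALR} is redundant, while the hypothesis on fixed points is not. Indeed, every Calderbank--Singer manifold with $b_2\geq2$ carries at least two more toric conformally ALE metrics. We can also dispense with the asymptotic condition. Recall that a complete manifold is \emph{non-parabolic} if its bounded open sets have positive capacity, or equivalently if it has a positive Green's function. ALE four-manifolds are non-parabolic.

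\begin{theorem}\label{thm:complete}
Let $(M,g)$ be a self-dual Einstein instanton with $\lambda=-3$ which has a complete non-parabolic K\"ahler extension $\hat M$, in the sense of Definition \ref{def:ext}. Then $(M,g)$ is one of the instantons of Theorem \ref{thm:main}. The extension is ALE, unless $M$ is hyperbolic space and $\hat M=S^2\times H^2$.
\end{theorem}

Example \ref{ex:par} shows that non-parabolicity cannot be dropped. We do not classify parabolic extensions.

Without a second Killing field, the $SU(\infty)$ Toda equation which governs these metrics cannot be linearised, so we work with it directly. The Einstein equation fixes the value of $z$ at each zero of $\xi$ in terms of the weights there, and this produces the list of graphs. Uniqueness follows from a comparison principle. The instantons of type (C) are not explicit. We construct them by solving the Toda equation with cone angles that jump, using Kronheimer's hyper-K\"ahler metrics \cite{Kr} as lower barriers.

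The closest analytic work is that of Li and Liu \cite{LL} and Chang and Liu \cite{CL}. They solve Dirichlet problems for the Toda equation and obtain circle-invariant Poincar\'e--Einstein metrics on line bundles and on the ball. We borrow from \cite{LL} the lift to $\R^4$ near a fixed surface. For smooth solutions, the comparison principle and its application to rescaled solutions appear in \cite{CL}. Morse theory for the conformal factor was used by LeBrun \cite{LeB20} in the setting of Bach-flat K\"ahler surfaces. Scalar-flat K\"ahler ALE metrics with non-cyclic group were obtained by Lock and Viaclovsky \cite{LV} by gluing.

Section \ref{sec:local} contains the local theory. In Section \ref{sec:asym} we derive the asymptotics of a non-parabolic extension. Section \ref{sec:global} determines the graphs and proves uniqueness and existence.

\section{Local form of self-dual Einstein metrics with a Killing field}\label{sec:local}

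\subsection{Preliminaries}
Let $(\hat g,\hat\omega)$ be a scalar-flat K\"ahler structure with a holomorphic Killing field $\xi$, and let $\iota_\xi\hat\omega=-\td z$. By LeBrun \cite{LeB91}, away from the zeros of $\xi$,
\begin{equation}\label{eq:metric}
\hat g=W(\td z^2+h_z)+W^{-1}\theta^2,\qquad h_z=e^u|\td\sigma|^2 ,
\end{equation}
where $\sigma=x+iy$ is a $\xi$-invariant holomorphic function, $\theta(\xi)=1$, and
\begin{gather}
\mathcal Tu:=u_{xx}+u_{yy}+(e^u)_{zz}=0,\label{eq:toda}\\
\td\theta=\Phi:=W_x\,\td y\wedge\td z+W_y\,\td z\wedge\td x+(We^u)_z\,\td x\wedge\td y .\label{eq:curv}
\end{gather}
Invariantly, \eqref{eq:toda} reads $\partial_z^2h_z=2Kh_z$, where $K$ is the curvature of $h_z$. We write $\td A_z$ for the area form of $h_z$. With respect to $\hat g$,
\begin{equation}\label{eq:ids}
|\xi|^2=|\td z|^2=W^{-1},\qquad \Delta z=u_z/W,\qquad e^u=2|\xi|^2/|\td\sigma|^2 .
\end{equation}
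Przanowski and Tod \cite{Prz,Tod} showed that a self-dual Einstein metric with $\lambda=-3$ and a Killing field is locally $g=z^{-2}\hat g$, with
\begin{equation}\label{eq:W}
W=1-\tfrac12zu_z,\qquad\text{or equivalently}\qquad z\Delta z=2|\td z|^2-2 .
\end{equation}
Here $2/|z|$ is the $g$-norm of the self-dual part of $\td(g(\xi,\cdot))$. Conversely, if $u$ solves \eqref{eq:toda} and \eqref{eq:W} is positive, then $\Phi$ is closed and $z^{-2}\hat g$ is self-dual Einstein with $\lambda=-3$.

The \emph{weights} at a zero of $\xi$ are the two eigenvalues of $\nabla^2z$, each of which is double. By \eqref{eq:W},
\begin{equation}\label{eq:height}
z=-1/(\text{sum of the weights})\quad\text{at every zero of }\xi .
\end{equation}
We refer to the value of $z$ as the height. A zero with weights $(m,-m')$, where $m,m'>0$, is a \emph{saddle}.

\begin{example}[The flat saddle]\label{ex:saddle}
On flat $\C^2$ take $z=z_0+\frac12(m|w_1|^2-m'|w_2|^2)$ and $\sigma=w_1^{m'}w_2^m=e^{t+i\phi}$. Then $h_z=e^{u_0(t,z)}(\td t^2+\td\phi^2)$, where
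\[
e^{u_0}=|w_1w_2|^2,\qquad \partial_tu_0=2\,\frac{m|w_1|^2+m'|w_2|^2}{m^2|w_1|^2+m'^2|w_2|^2},\qquad \partial_zu_0=2(m-m')W_0 ,
\]
and $W_0=|\xi|^{-2}$. Note that $\partial_tu_0$ lies between two positive constants, and that for $|w|\leq1$,
\begin{equation}\label{eq:model}
2t/\min(m,m')\leq u_0\leq 2t/\max(m,m').
\end{equation}
\end{example}

\begin{example}[Hyperbolic space]\label{ex:hyp}
Let $\alpha_1>\alpha_2>0$. On $S^2\times H^2$, in polar coordinates on each factor, put
\[
\hat g=\frac{g_{S^2}+g_{H^2}}{\alpha_1^2-\alpha_2^2},\qquad z=\frac{\alpha_1\cos\vartheta-\alpha_2\cosh r}{\alpha_1^2-\alpha_2^2}.
\]
Then $(\{z>0\},z^{-2}\hat g)$ is hyperbolic space. There are two zeros, with weights $(-\alpha_1,-\alpha_2)$ and $(\alpha_1,-\alpha_2)$.
\end{example}

\subsection{A comparison principle}
Let $\Sigma$ be a compact Riemann surface with finitely many marked points $q_j$, and let $\Sigma^*$ be their complement. Near $q_j$ we use a coordinate $\sigma=e^{t+i\phi}$ centred at $q_j$, and write a family of conformal metrics as $h_z=e^u(\td t^2+\td\phi^2)$. We call the family \emph{tame with angles $\beta_j(z)$} if
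\begin{itemize}
\item $C^{-1}\leq u/t\leq C$ for $t\leq-C$, locally uniformly in $z$;
\item $u/t\to2\beta_j(z)$ as $t\to-\infty$, uniformly in $\phi$, for all but finitely many $z$.
\end{itemize}
An orbifold point of order $m$ has $\beta=1/m$.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item Let $U$ be $\Sigma$, or a closed disc or annulus in $\Sigma$. Let $h,h'$ be tame families on $U\times(z_1,z_2)$, locally $W^{2,4}$ away from the marked points, with $\beta_j\geq\beta_j'$. Suppose that $h<h'$ on $\partial U$, and that $\mathcal Tu\geq\mathcal Tu'$ where $u>u'$. Then $D(z)=\int_U(\td A_z-\td A'_z)_+$ is convex. In particular, $h\leq h'$ if $D\to0$ at both ends.
\item For a tame solution of \eqref{eq:toda} on $\Sigma^*$, the function $Q(z)=\frac1{2\pi}\int_\Sigma\td A_z$ is $C^1$, and
\begin{equation}\label{eq:Q}
Q''=2\chi(z),\qquad\chi(z):=\chi(\Sigma)-\textstyle\sum_j(1-\beta_j(z)).
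\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Kato's inequality gives
\[
(\partial_x^2+\partial_y^2)(u-u')_++\partial_z^2(e^u-e^{u'})_+\geq0
\]
in distributions, away from the marked points. Both positive parts vanish near $\partial U$. Test against $\varphi(z)\eta_T$, where $\varphi\geq0$ has compact support and $\eta_T$ is a cutoff of the form $\eta(t/T)$ near each $q_j$, vanishing for $t\leq-2T$ and equal to $1$ for $t\geq-T$. The first term contributes at most
\[
CT^{-2}\iiint_{-2T\leq t\leq-T}(u-u')_+\,\varphi\,\td t\,\td\phi\,\td z .
\]
This tends to zero, because $(u-u')_+/|t|$ is bounded and tends to zero for almost every $z$. Hence $\int D\varphi''\geq0$. By tameness $D$ is continuous, so it is convex.

(2) Write $h_z=e^vh_0$ with $h_0$ smooth on $\Sigma$, so that $\Delta_0v-2K_0+(e^v)_{zz}=0$. Use the same test functions. Since $v/t\to2(\beta_j-1)$, the cutoff at $q_j$ contributes $4\pi\int(1-\beta_j)\varphi$ in the limit. This gives \eqref{eq:Q} in distributions.
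\end{proof}

\subsection{Regularity at the singular orbits}\label{sec:reg}
Put $s=1-z=|Y|^2/4$ with $Y\in\R^4$, and $u=w+\log s$. As in \cite{LL}, equation \eqref{eq:toda} becomes
\begin{equation}\label{eq:lift}
w_{xx}+w_{yy}+{\rm div}_Y(e^w\nabla_Yw)=0 .
\end{equation}
For bounded $w$ this is uniformly elliptic in divergence form, and the set $\sigma=0$ is removable because it has zero capacity. By the De Giorgi and Schauder estimates \cite{GT}, a solution which is bounded in an orbifold chart is therefore smooth there, with uniform interior estimates. This includes smoothness in $s$ up to $s=0$, by $O(4)$-invariance. The difference $v=u-u'$ of two such solutions satisfies, for $s>0$, the linear elliptic equation
\begin{equation}\label{eq:lin}
v_{xx}+v_{yy}+(av)_{zz}=0,\qquad a=(e^u-e^{u'})/(u-u') .
\end{equation}
The next lemma supplies the bound in the orbifold chart.

\begin{lemma}\label{lem:line}
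Let $1/N\leq\beta\leq1$ and $z_1<z_2\leq1$. Let $I$ be a compact subset of $(z_1,z_2)$, or of $(z_1,1]$ if $z_2=1$. Suppose that $u=w+\log s$ solves \eqref{eq:toda} in the coordinates $(t,\phi)$, where $w$ is continuous on $\{-T\leq t\leq0,\ z_1\leq z\leq z_2\}$ and
\[
2t-C_0\leq w\leq 2t/N+C_0 .
\]
If $T<\infty$, assume that $|w-2\beta t|\leq C_0$ at $t=-T$. If $T=\infty$, assume that $u$ has angle $\beta$. Then $|w-2\beta t|\leq C$ for $z\in I$, with $C$ independent of $T$ and $w$.
\end{lemma}

\begin{proof}
Choose smooth functions $\beta^+(z)\in[1/N,\beta]$ and $\beta^-(z)\in[\beta,1]$. They are to equal $\beta$ on $I$, and to equal $1/N$ and $1$ respectively at each endpoint other than $z=1$. For $t\leq t_0<0$ set
\begin{align*}
w^+&=C_0+2+2t_0/N+2\beta^+(z)(t-t_0)-e^{(t-t_0)/N},\\
w^-&=-C_0-2+2t_0+2\beta^-(z)(t-t_0)+e^{(t-t_0)/N}.
\end{align*}
Then $w^\pm_{tt}=\mp N^{-2}e^{(t-t_0)/N}$, while $|(se^{w^\pm})_{zz}|\leq C(1+|t-t_0|^2)e^{2t/N}$. So $\pm\mathcal T(w^\pm+\log s)\leq0$ once $t_0$ is sufficiently negative. We have $w^-<w<w^+$ at $t=t_0$, at $t=-T$, and at the endpoints other than $z=1$. At $z=1$ all three metrics vanish. Lemma \ref{lem:comp} gives $w^-\leq w\leq w^+$.
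\end{proof}

Below, $O_\infty$ denotes a bound which also holds for all scale-invariant derivatives.

\begin{lemma}\label{lem:saddle}
Let $m,m'$ be coprime positive integers. Let $u$ be a tame solution near $(\sigma,z)=(0,z_0)$ which is orbifold smooth, of order $m$ for $z>z_0$ and of order $m'$ for $z<z_0$. After multiplying $\sigma$ by a constant, $u=u_0+O_\infty(r^\epsilon)$ for some $\epsilon\in(0,1)$, where $u_0$ and $r=|(w_1,w_2)|$ are as in Example \ref{ex:saddle}.
\end{lemma}

\begin{proof}
Define $\kappa$ by $u(t,\phi,z)=u_0(t+\kappa,z)$. It is continuous away from the centre. Let $B_\delta=\{|z-z_0|\leq\delta^2,\ |\sigma|\leq\delta^{m+m'}\}$. Comparison with the solutions $u_0(t+c,z)$ shows that $\kappa$ is bounded on $B_\delta$ by its extreme values on $\partial B_\delta$.

The dilations of $\C^2$ preserve \eqref{eq:toda} and each $u_0(t+c,z)$. Hence, on $B_\delta\setminus B_{\delta/4}$ scaled to unit size, $u$ satisfies interior estimates which are uniform in $\delta$. Let $c=\inf_{B_\delta}\kappa$. The function $u-u_0(t+c,z)$ is a nonnegative solution of \eqref{eq:lin}, comparable to $\kappa-c$. The Harnack inequality gives
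\[
\sup_{\partial B_{\delta/2}}(\kappa-c)\leq C\inf_{\partial B_{\delta/2}}(\kappa-c).
\]
Thus ${\rm osc}_{B_{\delta/2}}\kappa\leq(1-C^{-1})\,{\rm osc}_{B_\delta}\kappa$, and $\kappa$ converges at a H\"older rate. We absorb its limit into $t$. The derivative bounds follow from \eqref{eq:lin}.
\end{proof}

\section{Asymptotic structures}\label{sec:asym}

\subsection{Complete K\"ahler extensions}

\begin{definition}\label{def:ext}
Let $(M,g)$ be a self-dual Einstein instanton with a Killing field $\xi$. A \emph{complete K\"ahler extension} is a connected complete scalar-flat K\"ahler surface $(\hat M,\hat g,\hat\omega)$ containing $M$, such that:
\begin{enumerate}
\item $\xi$ extends to a Killing field of $\hat M$, with $\iota_\xi\hat\omega=-\td z$ for a function $z$ on $\hat M$;
\item $M$ is a relatively compact component of $\{z>0\}$, on which $\hat g=z^2g$ is the K\"ahler structure defined by $\xi$.
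\end{enumerate}
We call $(M,g)$ \emph{conformally ALE} if, for some $\xi$, it has such an extension which is ALE of some positive order.
\end{definition}

This includes the class in \cite[Definition 3.4]{ALR}, where scalar-flatness of the extension is understood. Scalar-flat K\"ahler metrics and their Killing fields are real-analytic, so \eqref{eq:W} holds on all of $\hat M$.

\begin{example}\label{ex:par}
Let $h$ be a flat metric of area $4\pi b$ on a torus, with $b$ a positive integer. Then $h_z=(1-z)h$ solves \eqref{eq:toda}, with $W=(2-z)/(2-2z)$. It defines a complete parabolic extension on a line bundle of degree $-b$. Here $M$ is not simply connected, so it does not appear in Theorem \ref{thm:main}.
\end{example}

From now until the end of Section \ref{sec:unique}, $\hat M$ is a complete non-parabolic extension. In particular it is not compact.

\subsection{The reduced surface}
The function $z$ is Morse--Bott, with even indices and coindices. For $c\leq0$, let $\Omega_c$ be the component of $\{z>c\}$ which contains $M$. Near a point of $\partial\Omega_c$, the set $\{z>c\}$ is connected and dense in $\{z\geq c\}$. Thus $\overline{\Omega}_c$ is open in $\{z\geq c\}$, and if $\Omega_c$ is relatively compact then so is $\Omega_{c-\epsilon}$ for small $\epsilon>0$.

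Let $c_*\in[-\infty,0)$ be the infimum of those $c$ for which $\Omega_c$ is relatively compact. Then $X=\Omega_{c_*}$ is not relatively compact. As there are no critical points of index or coindex one, the level and superlevel sets of $z$ in $X$ are connected. Consequently $z|_X$ has a single component $F$ of local maxima, at height $z_F$, and no local minimum. The map $z:X\to(c_*,z_F]$ is proper, and all critical points outside $F$ are saddles.

The flow of $\xi$ preserves $\overline M$ and fixes $F$, so its closure in the isometry group is a circle or a two-torus.

\emph{The circle case.} Rescale $\xi$ to have period $2\pi$. The two weights at each zero are then coprime integers. By \eqref{eq:height}, either $F$ is a curve and $z_F=1$, or $F$ is a point with weights $(-\alpha_1,-\alpha_2)$ and $z_F=1/(\alpha_1+\alpha_2)$. Put $b=-F\cdot F$ in the first case and $b=1/(\alpha_1\alpha_2)$ in the second.

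We use the standard description of such actions \cite{OW,Kar}. The gradient flow identifies the quotients $z^{-1}(c)/S^1$ with one compact Riemann surface $\Sigma$. The identification continues across a saddle, because in holomorphic coordinates which linearise the action, $w_1^{m'}w_2^m$ is a local coordinate on the quotients on both sides. We obtain a holomorphic map $X\setminus F\to\Sigma$.

A fibre which contains a non-free orbit is called an \emph{arm}, and we mark its image $q_j$. Let $m_j(z)$ be the order of the isotropy group along it. This weight changes from $m$ to $m'$ on descending through a saddle, which happens at height $1/(m'-m)$. A saddle with $m=1$ has positive height, so there are finitely many arms. Away from the saddles, $h_z$ is a smooth family of orbifold metrics with orders $m_j(z)$. Near a saddle, \eqref{eq:ids} gives $e^u\asymp|w_1w_2|^2$. So $h_z$ is tame with angles $1/m_j(z)$, by \eqref{eq:model}.

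\emph{The torus case.} Now $F$ is a point and $X$ is toric. The non-free torus orbits form a chain, which $F$ divides into two arms. The same description holds with real weights. The function $t+i\phi$ is the $\xi$-invariant linear combination of logarithmic coordinates, and $u$ depends only on $(t,z)$. We regard $h_z$ as a rotationally symmetric metric on a sphere $\Sigma$ with two marked points. By rotational symmetry we may change the period of $\phi$ near either pole, and this provides the analogue of an orbifold chart. We will see that this case occurs only in Example \ref{ex:hyp}.

In both cases define
\begin{equation}\label{eq:S}
S(z)=\frac1{2\pi}\int_\Sigma W\,\td A_z=Q-\tfrac12zQ'>0 .
\end{equation}
Up to a constant factor, this is the reduced symplectic area. By the Duistermaat--Heckman formula, $S'=-b$ just below $z_F$. Also $Q\to0$ as $z\to z_F$, since $W^{-1}\to0$. By \eqref{eq:Q}, $S'=\frac12Q'-z\chi$ is piecewise constant, and it increases by $1/(mm')$ on descending through a saddle.

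A function $f(z)$ with compact support in $X$ has Dirichlet integral $4\pi^2\int f'^2Q\,\td z$. Since $M$ has positive capacity, we conclude that
\begin{equation}\label{eq:cap}
\int_{c_*}^0\frac{\td z}{Q(z)}<\infty .
\end{equation}

\begin{prop}\label{prop:proper}
We have $c_*=-\infty$. Thus $X=\hat M$, the function $z$ is proper, and $M=\{z>0\}$. Moreover,
\begin{equation}\label{eq:binf}
b_\infty:=b-\sum_{\rm saddles}\frac1{mm'}\geq0 .
\end{equation}
\end{prop}

\begin{proof}
Suppose that $c_*$ is finite. A saddle of negative height lowers the weight of its arm by more than $1/|c_*|$, so there are finitely many saddles. Choose $c_0\in(c_*,0)$ below all of them. On $(c_*,c_0]$ the function $Q$ is a polynomial, so \eqref{eq:cap} gives $Q(c_*)>0$. By \eqref{eq:W},
\begin{equation}\label{eq:mono}
\partial_z\log(h_z/z^2)=2W/|z|>0\qquad(z<0).
\end{equation}
Hence $h_z/z^2$ decreases to a limit of positive area as $z\downarrow c_*$. There is therefore a compact set $A\subset\Sigma^*$ of positive measure on which $h_z\geq C^{-1}h_{c_0}$ for all $z\in(c_*,c_0]$.

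By solving a Poisson equation we find a conformal metric $\gamma\asymp h_{c_0}$ whose curvature form is a constant multiple of $1_A\,\td A_{c_0}$. The family $\epsilon(z-c_*)\gamma$ solves \eqref{eq:toda} outside $A$. For small $\epsilon$ it lies below $h_z$ on $A$ and at $z=c_0$. Lemma \ref{lem:comp} gives $h_z\geq\epsilon(z-c_*)\gamma$.

Integrating \eqref{eq:mono}, we obtain $\int_{c_*+\delta}^{c_0}W\td z\leq C\log(1/\delta)$ for small $\delta$, uniformly on $\Sigma^*$. The part of a gradient line between the heights $c_*+\delta$ and $c_*+2\delta$ thus has length
\[
\int W^{1/2}\td z\leq C\big(\delta\log(1/\delta)\big)^{1/2}.
\]
Summing over dyadic $\delta$ shows that $X$ is bounded. By completeness it is relatively compact, which is a contradiction.

Finally, $S$ is positive and concave on $(-\infty,z_F)$. So $S'\leq0$, which gives \eqref{eq:binf}.
\end{proof}

\subsection{Behaviour at infinity}

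\begin{prop}\label{prop:asym}
Suppose that there are finitely many saddles, and let $p_j$ and $\chi_\infty$ be the values of $m_j(z)$ and $\chi(z)$ for $z\ll0$. Then $\chi_\infty>0$, so $\Sigma$ is a sphere. There is a conformal metric $h_\infty$ of curvature $1$, with cone angles $2\pi/p_j$, such that
\[
h_z=\big(z^2+2z_*|z|+o(|z|)\big)h_\infty,\qquad z_*=b_\infty/\chi_\infty ,
\]
uniformly as $z\to-\infty$.
\end{prop}

\begin{proof}
Choose $c_0<0$ below all saddles. For $z\leq c_0$ we have $Q=\chi_\infty z^2-2b_\infty z+{\rm const}$, so \eqref{eq:cap} gives $\chi_\infty>0$. By \eqref{eq:mono}, $h_z/z^2$ decreases to a limit $h_\infty$ of area $2\pi\chi_\infty$.

The families $R^{-2}h_{Rz}=e^{v_R}h_{c_0}$ solve \eqref{eq:toda}, and $v_R$ is bounded above on $-2\leq z\leq-1$ as $R\to\infty$. Let $\varphi\geq0$ be a test function on this interval with integral one. Then $\int v_R\varphi\,\td z$ has bounded Laplacian, so these functions are equicontinuous on $\Sigma$. They decrease to $\log(h_\infty/h_{c_0})+{\rm const}$, which is not identically $-\infty$. Hence $h_\infty/h_{c_0}$ is positive and continuous. By Dini's theorem and Section \ref{sec:reg}, $R^{-2}h_{Rz}\to z^2h_\infty$ smoothly in orbifold charts. The limit solves \eqref{eq:toda}, so $h_\infty$ has curvature $1$.

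Now write $h_z=z^2e^vh_\infty$. Then $v\geq0$ and
\[
\int(e^v-1)\,\td A_\infty=4\pi b_\infty/|z|+O(z^{-2}).
\]
By the interior estimates for \eqref{eq:lin}, the functions $Rv(\cdot,Rz)$ subconverge smoothly on $\Sigma\times(-\infty,0)$. Any limit $\dot v$ satisfies
\[
\dot v\geq0,\qquad\Delta_\infty\dot v+(z^2\dot v)_{zz}=0,\qquad\int\dot v\,\td A_\infty=4\pi b_\infty/|z| .
\]
Consider its component along an eigenfunction of $-\Delta_\infty$ with eigenvalue $\nu>0$. This is a combination of powers $|z|^{-\mu}$ with $(\mu-1)(\mu-2)=\nu$, so $\mu\neq1$. It is also $O(1/|z|)$ on all of $(-\infty,0)$, so it vanishes. Hence $\dot v=2z_*/|z|$.
\end{proof}

\section{Global analysis of self-dual Einstein instantons}\label{sec:global}

\subsection{Structure of the fixed point set}
Let $m_1,m_2,\dots$ be the weights on an arm, read downwards. Put $d_0=1/z_F$ and $d_i=m_{i+1}-m_i$, so that the $i$th saddle has height $1/d_i$. Let $C_i$ be the closure of the part of the arm with weight $m_i$ just above this saddle, and define $l_i$ by
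\begin{equation}\label{eq:rec}
d_i-d_{i-1}=(l_i-2)m_i .
\end{equation}
For $i\geq2$ this reads $l_im_i=m_{i-1}+m_{i+1}$.

If $C$ is a smooth invariant sphere of weight $m$, then $-m\,C\cdot C$ is the normal weight at the top minus that at the bottom. Thus $l_i=-C_i\cdot C_i$ is an integer. The only possible exception is $C_1$, when $F$ is a point and the arm leaves it off the coordinate axes. In that event we are in the circle case with $m_1=1$, so $l_1$ is again an integer.

Call $\hat M$ \emph{exceptional} if $\xi$ has exactly two zeros, with weights $(-\alpha_1,-\alpha_2)$ and $(\alpha_1,-\alpha_2)$, where $\alpha_1>\alpha_2$.

\begin{lemma}\label{lem:arm}
Suppose that $\hat M$ is not exceptional. On an arm which contains a saddle, the sequence $(l_i)$ is $(l_1,\dots,l_k)$ or $(l_1,\dots,l_k,1)$, with $k\geq1$ and $l_1,\dots,l_k\geq3$. The last weight $p$ of the arm satisfies $p>d_0$.
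\end{lemma}

\begin{proof}
Suppose that $d_1<0$. In the circle case this forces $m_1>1$. So in either case $F$ is a point and the arm leaves along an axis, say with $m_1=\alpha_1$. Then $l_1\alpha_1=m_2-\alpha_2<\alpha_1$, whence $l_1\leq0$ and $m_2\leq\alpha_2$. By \eqref{eq:binf}, $m_2=\alpha_2$ and there is no other saddle. This is the exceptional case. Hence $d_1>0$.

The heights decrease along the arm. So, as long as $d_i>0$, we have $d_i>d_{i-1}$, and \eqref{eq:rec} gives $l_i\geq3$ and $d_i>m_i$. Let $k$ be the number of saddles of positive height, which is finite. If there is no further saddle, then $p=m_{k+1}>d_k>d_0$.

Otherwise $d_{k+1}<0$. Then $m_{k+1}$ exceeds both of its neighbours, so $0<l_{k+1}<2$. Therefore
\begin{equation}\label{eq:last}
l_{k+1}=1,\qquad m_{k+2}=d_k>m_k,\qquad d_{k+1}=-m_k .
\end{equation}
Another saddle would require $d_{k+1}<d_{k+2}<0$. But then \eqref{eq:rec} gives $d_{k+2}\geq d_{k+1}+m_{k+2}>0$. So the arm has no more saddles, and $p=d_k>d_0$.
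\end{proof}

In particular there are always finitely many saddles, and Proposition \ref{prop:asym} applies. The \emph{graph} of $\hat M$ is the dual graph of the curves $C_i$, together with $F$ if $F$ is a curve.

\begin{prop}\label{prop:graph}
If $\hat M$ is not exceptional, then $\xi$ is periodic and the graph is admissible. The graph determines $z_F$, $b$ and the functions $m_j$.
\end{prop}

\begin{proof}
In the circle case every $p_j\geq2$, and $(\Sigma,h_\infty)$ is a spherical orbifold. So there are no arms, or two arms with $p_1=p_2$, or three arms with $\sum1/p_j>1$. In the torus case $h_\infty$ is rotationally symmetric, which again gives $p_1=p_2$.

If $F$ is a curve, then near $z=1$ we have $\chi=2$ and $S'=-b$. Together with $Q(1)=0$, this gives
\begin{equation}\label{eq:top}
Q'(1)=-2(b-2),\qquad S(1)=b-2 .
\end{equation}
Since $2\pi S(1)$ is the area of $F$, we get $b\geq3$.

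\emph{Three arms.} Some $p_j$ equals $2$. Suppose that $F$ is a point. Arms with a saddle have $p>\alpha_1+\alpha_2\geq2$. So the arm with $p=2$ is an axis without saddles, say $\alpha_1=2$, and $\alpha_2$ is odd. If $\alpha_2=1$, both other arms have $p\geq4$. If $\alpha_2\geq3$, both have $p\geq3$ and one has $p\geq6$. Either way $\sum1/p_j\leq1$, which is impossible. Hence $F$ is a curve. On each arm \eqref{eq:rec} determines the weights from $m_1=d_0=1$, and the last weight is the determinant. The graph is of type (C).

\emph{At most two arms.} If $F$ is a point, we may assume that the arms leave along the axes. Indeed, an arm can leave off the axes only if some $\alpha_i=1$, say $\alpha_2=1$. It is then a curve $w_1=cw_2^{\alpha_1}$, which a change of linearising coordinates turns into an axis.

Thus the graph is a string whose entries are at least $3$, except that an end entry may be $1$. Suppose that it is $(l,1)$ or $(1,l,1)$. By Lemma \ref{lem:arm}, one arm is $(l,1)$, the set $F$ is a point, and the other arm has no saddle. The last weight of the first arm exceeds $d_0$, while that of the second is less than $d_0$. This contradicts $p_1=p_2$. So the string is of type (A) or (B).

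Relabel the string as $(l_1,\dots,l_{n-1})$. List the weights along it as $\mu_0,\dots,\mu_n$, including the two non-compact ends. We give them a plus sign on one arm and a minus sign on the other, and assign $0$ to $F$ if it is a curve. (If there are no arms, use two free fibres.) Then
\begin{equation}\label{eq:mu}
\mu_{i-1}+\mu_{i+1}=l_i\mu_i,\qquad\mu_0=-\mu_n>0 .
\end{equation}
Blowing down the entries $1$ leaves entries at least $2$, so the matrix of the string is positive definite. Hence the ratios $\mu_i/\mu_0$ are rational and determined by the string. So $\xi$ is periodic, and coprimality fixes the $\mu_i$. The heights then follow from \eqref{eq:height}.
\end{proof}

The gradient flow of $z$ exhibits $\hat M$ as the plumbing on its graph. The curves contained in $M$ are those of weight at least $3$, and $M$ is the plumbing on these. Each curve of weight $1$ contains one zero of negative height, and there are no other such zeros.

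\subsection{Uniqueness theorem}\label{sec:unique}

\begin{prop}\label{prop:unique}
Two complete non-parabolic extensions with the same $z_F$, $b$ and $m_j$ are related by an isometry which preserves $z$.
\end{prop}

\begin{proof}
The two limits $(\Sigma,h_\infty)$ have the same cone angles. In each of the cases above, including the exceptional one, there is an oriented isometry between them which matches the marked points. We use it to identify them.

By Lemma \ref{lem:comp}, $\int|\td A_z-\td A'_z|$ is convex on $(-\infty,z_F)$. It tends to zero at $z_F$. It is $o(|z|)$ at $-\infty$ by Proposition \ref{prop:asym}, because the values of $z_*$ agree. So it vanishes, and $h=h'$. By \eqref{eq:W} and \eqref{eq:curv}, the two metrics are locally isometric by a map preserving $z$.

Both manifolds are built from a point or a sphere by attaching two-cells, so they are simply connected. They are also complete and real-analytic. The local isometry therefore extends to a global one.
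\end{proof}

It follows that an exceptional extension is the one in Example \ref{ex:hyp}, and that any other is determined by its graph.

\subsection{Toric instantons}\label{sec:toric}
We use two known results. The first is due to Joyce \cite{Joyce}; see also \cite[Theorem A and \S4]{CS}. Let $v_0,\dots,v_n\in\mathbb Z^2$ satisfy $\det(v_{i-1},v_i)=1$ and $\det(v_i,v_j)>0$ for $i<j$. Let $\zeta_1<\dots<\zeta_n$. On the half-plane $\rho>0$, put $R_i=\sqrt{\rho^2+(\zeta-\zeta_i)^2}$ and
\[
P_1=\tfrac12\sum_i(v_i-v_{i-1})\frac{\rho}{R_i},\qquad P_2=\tfrac12(v_0+v_n)+\tfrac12\sum_i(v_i-v_{i-1})\frac{\zeta-\zeta_i}{R_i}.
\]
Then $\mathcal D=\det(P_2,P_1)$ has no zero. With $\Theta\in\R^2/2\pi\mathbb Z^2$, the metric
\begin{equation}\label{eq:joyce}
\hat g=\frac{|\mathcal D|}{\rho}(\td\rho^2+\td\zeta^2)+\frac{\rho}{|\mathcal D|}\big(\det(P_1,\td\Theta)^2+\det(P_2,\td\Theta)^2\big)
\end{equation}
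extends to a smooth ALE scalar-flat K\"ahler metric on the toric surface with rod vectors $v_i$.

The second is due to Calderbank and Pedersen \cite{CP}; see \cite[\S2.2]{ALR}. Suppose that $z=A+\sum a_iR_i$, that
\begin{equation}\label{eq:CP}
P_1=(z_\rho,\ \rho z_\zeta-\zeta z_\rho),\qquad P_2=(z_\zeta,\ z-\rho z_\rho-\zeta z_\zeta),
\end{equation}
and that $\mathcal D>0$. Then $z^{-2}\hat g$ is self-dual Einstein with $\lambda=-3$, and $\hat g$ is the K\"ahler metric defined by $\xi=\partial/\partial\Theta_2$.

\begin{prop}\label{prop:toric}
Every graph of type (A) or (B) is the graph of a toric conformally ALE instanton.
\end{prop}

\begin{proof}
Write the string as $(l_1,\dots,l_{n-1})$, and define $v_i$ by $\det(v_0,v_1)=1$ and $v_{i-1}+v_{i+1}=l_iv_i$. Positive definiteness gives $\det(v_i,v_j)>0$ for $i<j$. Choose an oriented lattice basis in which $v_0+v_n=(0,2A)$ with $A>0$, and write $v_i=(\mu_i,c_i)$. Then \eqref{eq:mu} holds. Put $\delta_i=\mu_{i-1}-\mu_i$.

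We claim that all $\delta_i>0$, except that $\delta_n<0$ if $l_{n-1}=1$, and $\delta_1<0$ if $l_1=1$. Delete the $\mu_i$ with $l_i=1$. The remaining sequence $\mu'_0,\dots,\mu'_{k+1}$ solves \eqref{eq:mu} for the blown-down string, whose entries are at least $2$. It decreases at a step where it changes sign, so by induction in both directions it is strictly decreasing.

If $l_{n-1}=1$, then $\delta_{n-1}=-\mu_n>0$ and $\delta_n=\mu'_k$. Were $\mu'_k\geq0$, the recursion would give $\mu'_{k-1}\geq-\mu'_{k+1}=\mu'_0$. This is impossible, as $k\geq2$. The other end is symmetric, and the claim follows.

Now define
\begin{equation}\label{eq:multi}
\zeta_i=\frac{c_i-c_{i-1}}{\delta_i},\qquad z=A-\frac12\sum_{i=1}^n\delta_i\sqrt{\rho^2+(\zeta-\zeta_i)^2}.
\end{equation}
Since $v_i-v_{i-1}=\delta_i(-1,\zeta_i)$, differentiation gives \eqref{eq:CP}. The determinant of two consecutive differences gives
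\[
\zeta_{i+1}-\zeta_i=\frac{l_i-2}{\delta_i\delta_{i+1}},
\]
which is positive by the claim. So Joyce's theorem applies.

At $(\rho,\zeta)=(0,\zeta_i)$ we have $z=1/\delta_i$. Hence $\mathcal D=\rho|\nabla z|^2-zz_\rho$ is positive near that point, and so everywhere. Finally, $z$ is positive somewhere, and $z\to-\infty$ at infinity because $\sum\delta_i=2\mu_0>0$. By \eqref{eq:W}, $|\td z|=1$ on $z=0$. Thus $z^{-2}\hat g$ is conformally compact, and so complete, on $\{z>0\}$.
\end{proof}

\begin{example}
The string $(3,3,1)$ has $\mu=(5,1,-2,-7,-5)$. Up to a translation, $(\zeta_1,\dots,\zeta_4)=(0,\frac1{12},\frac3{20},\frac14)$, and
\[
z=\tfrac12-2R_1-\tfrac32R_2-\tfrac52R_3+R_4 .
\]
The fixed points have heights $\frac14,\frac13,\frac15$ and $-\frac12$.
\end{example}

\subsection{Non-toric instantons}
Fix a graph of type (C). Let $\Sigma=\mathbb{CP}^1$, with three marked points and a round metric $h_0$. On each arm define weights by \eqref{eq:rec} with $m_1=d_0=1$. Let $m_j(z)$ be the corresponding step function on $(-\infty,1]$, which jumps at the heights $1/d_i$. As in Lemma \ref{lem:arm}, these heights decrease and lie in $[-1,\frac12]$. Consecutive weights are coprime. On each side of $z=0$, the function $m_j$ is nonincreasing in $|z|$.

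Let $Q$ be the solution of \eqref{eq:Q} with $\beta_j=1/m_j$, $Q(1)=0$ and $Q'(1)=-2(b-2)$. The computation after \eqref{eq:S} shows that $Q=\chi_\infty z^2-2b_\infty z+{\rm const}$ for $z\leq-1$.

On each arm $\sum_{i\leq k}1/(m_im_{i+1})\leq1-1/m_{k+1}$, since these weights are increasing integers. A final entry $1$ adds less than $1/m_{k+1}$. So $b_\infty>b-3\geq0$, and $z_*=b_\infty/\chi_\infty>0$. Let $h_\infty$ be the orbifold metric of curvature $1$ with orders $p_j$. Recall that $s=1-z$.

\begin{lemma}\label{lem:sub}
There is a tame solution $\ul h$ on $\Sigma^*\times(-\infty,1)$, with angles $1/\ul m_j$ and area function $\ul Q$, such that:
\begin{enumerate}
\item $\ul m_j\leq m_j$, with $\ul m_j=p_j$ for $z\leq0$, and $Q-\ul Q$ is constant for $z\leq-1$;
\item $\ul h_z/s$ is smooth and positive up to $z=1$;
\item $\ul h_z=(z-z_*)^2\big(1+O_\infty(z^{-2})\big)h_\infty$ as $z\to-\infty$.
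\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma\subset SU(2)$ be the binary polyhedral group of type $(p_1,p_2,p_3)$, and consider the minimal resolution of $\C^2/\Gamma$. For any positive areas of the exceptional curves, it carries a Ricci-flat K\"ahler metric which is Euclidean up to $O_\infty(r^{-4})$, and this metric is unique in its ALE K\"ahler class; see \cite{Kr} and \cite[Theorem 3.3]{JoyceALE}. By uniqueness, the scalar action of $U(1)/\pm1$ is isometric. This action fixes the central curve and has weights $1,2,\dots,p_j$ along the $j$th arm.

Normalise its moment map $z$ to have maximum $1$, and let $\ul h$ be the resulting solution of \eqref{eq:toda}. The $i$th curve on an arm has area $2\pi/i$ times the difference of the heights of its ends. So the heights at which $\ul m_j$ jumps can be prescribed freely, in decreasing order. Ricci-flatness makes $\Delta z$ constant, equal to $-2$. By \eqref{eq:ids}, the central curve then has area $-\pi\ul Q'(1)$. So $\ul Q'(1)$ can be any negative number.

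Choose $\ul m_j\leq\min(m_j,p_j)$, close to this minimum in $L^1$ and with all jumps at positive heights. The function $m_j$ exceeds $p_j$ only if the arm ends in $1$. In that case \eqref{eq:last} shows that it does so on $(-1/m_k,1/p_j)$, where its value is $m_k+p_j$. Since
\[
\Big(\frac1{p_j}-\frac1{m_k+p_j}\Big)\Big(\frac1{m_k}+\frac1{p_j}\Big)=\frac1{p_j^2}\leq\frac14 ,
\]
we can arrange that $\int(\ul\chi-\chi)\,\td z<1\leq b-2$. We may therefore take
\[
\ul Q'(1)=-2(b-2)+2\int(\ul\chi-\chi)\,\td z<0 ,
\]
which gives (1). Property (2) follows from \eqref{eq:ids}.

At infinity, $z={\rm const}-r^2/4+O_\infty(r^{-2})$, and \eqref{eq:ids} gives $\ul h_z=(r^2/4)^2(1+O_\infty(r^{-4}))h_\infty$. By (1), the constant is $z_*$. This proves (3).
\end{proof}

\begin{prop}\label{prop:toda}
There is a tame solution $h$ on $\Sigma^*\times(-\infty,1)$ with angles $1/m_j$ and area function $Q$. It is orbifold smooth away from the jumps of the $m_j$, it has properties (2) and (3) of Lemma \ref{lem:sub}, and $W=1-\frac12zu_z>0$.
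\end{prop}

\begin{proof}
Fix an integer $N\geq4$ larger than all the weights. Let $h_N$ be the orbifold metric of curvature $-1$ with order $N$ at each marked point. For any $\Lambda$, the family $\bar h=(\Lambda s-s^2)h_N$ solves \eqref{eq:toda} where it is positive.

\emph{Step 1: a finite interval.} Fix a large $L$, and then $\Lambda$ such that $\ul h\leq\bar h$ on $[-L,1]$. Let $\Sigma_T$ be $\Sigma$ with the three discs $t<-T$ removed. Writing $h=se^wh_0$, the lifted equation \eqref{eq:lift} is
\[
\Delta_0w+{\rm div}_Y(e^w\nabla_Yw)=2\quad\text{on}\quad\Sigma_T\times\{|Y|^2\leq4(1+L)\}.
\]
The barriers give smooth solutions $\ul w\leq\bar w$. Choose $O(4)$-invariant Lipschitz boundary data between them, equal to $\ul w$ at $z=-L$. On $t=-T$ we require $u-\log s-2t/m_j(z)$ to stay bounded as $T\to\infty$, uniformly on compact subsets of $(-L,1]$ which contain no jump of $m_j$. This is possible by \eqref{eq:model}, since $\ul m_j\leq m_j<N$.

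Replace the coefficient $e^w$ by its truncation to $[e^{\ul w},e^{\bar w}]$. Schauder's fixed point theorem gives an $O(4)$-invariant weak solution of the truncated problem. Testing with $(w-\bar w)_+$ and $(\ul w-w)_+$ shows that $\ul w\leq w\leq\bar w$. So $w$ solves the original equation, and it is continuous up to the boundary \cite{GT}.

Let $T\to\infty$ along a subsequence. We obtain a smooth solution $h^L$ on $\Sigma^*\times[-L,1)$, with $\ul h\leq h^L\leq\bar h$ and $h^L=\ul h$ at $z=-L$. By Lemma \ref{lem:line} it is tame with angles $1/m_j$. Put $E=Q-\ul Q$. This function is concave, and $0\leq E\leq C\min(s,1)$. By \eqref{eq:Q}, the area function of $h^L$ is
\begin{equation}\label{eq:QL}
Q_L=Q-\frac{s\,E(-L)}{1+L}.
\end{equation}

\emph{Step 2: monotonicity.} For $\tau>1$ close to $1$, the family $\tau^{-2}h^L_{\tau z}$ is a solution on $[-L/\tau,1/\tau]$. Its angles are $1/m_j(\tau z)\geq1/m_j(z)$, and it vanishes at $z=1/\tau$. Since $z_*>0$, property (3) shows that $\ul h_z/z^2$ is increasing for $z\ll0$. So at $z=-L/\tau$ we have
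\[
\tau^{-2}\ul h_{-L}\leq\ul h_{-L/\tau}\leq h^L_{-L/\tau}.
\]
Lemma \ref{lem:comp} gives $\tau^{-2}h^L_{\tau z}\leq h^L_z$. Differentiating at $\tau=1$, we find $W\geq0$. In particular, $h^L_z/z^2$ is nondecreasing on $[-L,0)$.

\emph{Step 3: a bound independent of $L$.} Let $v=\log(h^L/\ul h)\geq0$. Since $\ul h\geq C^{-1}(s+s^2)h_0$ and $Q_L-\ul Q\leq E$, we have $\int_\Sigma v\,\td A_0\leq C(1+s)^{-2}$, where $\td A_0$ is the round area form.

Let $\varphi$ be the piecewise linear function with $\varphi(-L)=\varphi(1)=0$ and $\varphi(0)=1$. Put $V=\int v\varphi\,\td z\geq0$. Then $\int V\td A_0\leq C$. Integration by parts in \eqref{eq:toda} gives
\[
V_{xx}+V_{yy}=(1+L^{-1})\,(e^{u}-e^{\ul u})\big|_{z=0}\geq0\quad\text{on }\Sigma^* .
\]
At $q_j$, the ratio $V/|t|$ tends to $2\int(1/\ul m_j-1/m_j)\varphi\,\td z\leq C$. The mean value inequality bounds $V$ away from the marked points. The maximum principle in the punctured discs then gives $V\leq C(1+|t|)$. All these constants are independent of $L$.

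By Step 2, for $4\leq R\leq L/2$,
\[
v(\cdot,-R)\leq C+\frac2R\int_{-R}^{-R/2}v\,\td z\leq C+\frac{4V}R .
\]
As $N>p_j$, we can fix $R$ so large that $h^L_{-R}\leq Ch_N$ for all large $L$. Now use Step 2 for $z\leq-R$, and compare with $(\Lambda s-s^2)h_N$ for $z\geq-R$. We conclude that
\begin{equation}\label{eq:crude}
C^{-1}(s+s^2)h_0\leq\ul h\leq h^L\leq C(s+s^2)h_N ,
\end{equation}
with $C$ independent of $L$.

\emph{Step 4: the limit.} By \eqref{eq:crude}, Lemma \ref{lem:line} and Section \ref{sec:reg}, a subsequence of $h^L$ converges to a tame solution $h$ with angles $1/m_j$. It is orbifold smooth away from the jumps and has property (2). By \eqref{eq:QL}, its area function is $Q$.

Apply Lemma \ref{lem:line} to the families $R^{-2}h_{Rz}$ on a fixed interval. This shows that $v=\log(h/\ul h)$ is bounded as $z\to-\infty$. Since $E$ is bounded, $\int v\,\td A_\infty=O(z^{-2})$. The interior estimates for \eqref{eq:lin}, after the same rescaling, give $v=O_\infty(z^{-2})$. This is property (3).

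Finally, $W\geq0$ solves $W_{xx}+W_{yy}+(e^uW)_{zz}=0$ in orbifold charts, and $W=1$ at $z=0$. The strong maximum principle gives $W>0$.
\end{proof}

\begin{prop}\label{prop:star}
Every graph of type (C) is the graph of a conformally ALE instanton. Every Killing field of this instanton which commutes with $\xi$ is a multiple of $\xi$.
\end{prop}

\begin{proof}
Take $h$ from Proposition \ref{prop:toda}. Let $B$ be the orbifold $\Sigma\times(-\infty,1)$ with the jump points removed. A jump from $m$ to $m'$ has height $z_0=1/(m'-m)$, so $-\frac12z_0\partial_zu_0=W_0$ in Example \ref{ex:saddle}. Lemma \ref{lem:saddle} therefore gives
\begin{equation}\label{eq:near}
W=W_0\big(1+O_\infty(r^\epsilon)\big),\qquad\Phi=\td\theta_0+O_\infty(r^{\epsilon-2}),
\end{equation}
where $\theta_0$ is the connection form of the flat model.

\emph{The circle bundle.} Begin with the bundle of degree $-b$ near $z=1$ and continue it downwards, inserting the model $\C^2\setminus\{0\}$ at each jump. The solid tori match because $m_{i-1}\equiv-m_{i+1}$ modulo $m_i$. We obtain a Seifert bundle over $B$ with smooth total space.

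The group $H_2(B;\R)$ is generated by a slice near $z=1$ and by small spheres around the jumps. On the slice, $\int\Phi=2\pi S'=-2\pi b$. On the spheres, $\Phi$ has the periods of the model, by \eqref{eq:near}. Hence there is a connection $\theta$ with $\td\theta=\Phi$, and \eqref{eq:metric} defines a scalar-flat K\"ahler metric on the total space.

\emph{The fixed curve.} By property (2), $W-1/(2s)$, $Wh_z$ and $\Phi$ are smooth up to $s=0$, and $Wh_z$ is positive there. With $s=r^2/2$ we see that the metric extends smoothly over a sphere of self-intersection $-b$.

\emph{The saddles.} Integrating \eqref{eq:near} radially gives a gauge in which $\theta=\theta_0+O_\infty(r^{\epsilon-1})$. So $\hat g$ is Euclidean up to $O_\infty(r^\epsilon)$ on a punctured ball, and its curvature is in $L^2$. By Tian and Viaclovsky \cite[Theorem 6.4]{TV}, a scalar-flat K\"ahler metric on a punctured ball which extends continuously as a metric and has curvature in $L^2$ extends smoothly, in suitable coordinates. The parallel complex structure, the isometric action and $z$ extend with it.

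\emph{The end.} By property (3), $W=z_*/|z|+O_\infty(z^{-2})$. Integrating \eqref{eq:curv} from infinity gives a gauge in which $\theta=\theta_\infty+O_\infty(|z|^{-1})$, where $\td\theta_\infty=-z_*\td A_\infty$. With $r^2=4z_*|z|$,
\[
\hat g=\td r^2+\tfrac14r^2\big(h_\infty+z_*^{-2}\theta_\infty^2\big)+O_\infty(r^{-2}).
\]
The cross-section is a closed manifold locally isometric to the unit three-sphere. So $\hat g$ is ALE of order $2$.

The set $M=\{z>0\}$ is relatively compact, and $|\td z|=1$ on its boundary. Hence $g=z^{-2}\hat g$ is a conformally ALE instanton with the given graph.

A Killing field of $g$ which commutes with $\xi$ preserves $z$ and the complex structure. On a level of small positive height it induces a holomorphic vector field on $\Sigma$. This field vanishes at the three orbifold points, so it is zero. The Killing field is thus pointwise proportional to $\xi$ on an open set, and so is a constant multiple of it.
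\end{proof}

\subsection{Classification of smooth instantons}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:complete}]
By Propositions \ref{prop:graph} and \ref{prop:unique}, a complete non-parabolic extension is either the one in Example \ref{ex:hyp}, or is determined by an admissible graph. By Propositions \ref{prop:toric} and \ref{prop:star}, every admissible graph is realised by an ALE extension. This proves Theorem \ref{thm:complete}. The empty graph gives the ball in $\C^2$. The instantons of \cite[Theorem B]{CS} realise the other graphs of type (A), so by uniqueness they coincide with ours.

Suppose that the graph is not empty. Then $M$ is simply connected with $b_2>0$, so $g$ is not hyperbolic. Its Weyl curvature is nonzero and tends to zero at infinity, so its isometry group is compact. A torus containing the flow of $\xi$ preserves $F$ and fixes a point of it, so the rank of this group is at most two. By Proposition \ref{prop:star}, the rank is one for stars. This proves (3).

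It remains to show that $(M,g)$ determines the graph. Suppose that it arises from two graphs, with Killing fields $\xi$ and $\xi'$. We may assume that $b_2(M)>0$.

If the rank is one, we may conjugate so that $\xi'=\pm\xi$. The two K\"ahler metrics then agree on $M$. Their simply connected complete analytic extensions agree too, and so do the graphs.

If the rank is two, both graphs are strings, and we may conjugate so that the two tori coincide. The two sets of half-plane coordinates then differ by a M\"obius transformation \cite[\S2.3]{ALR}. In \eqref{eq:joyce}, the conformal class of the metric on the torus orbits is real-analytic on the whole half-plane, so the two classes agree everywhere. Along the $i$th rod this class degenerates with kernel $\R v_i$. Hence the two cyclic sequences $(\pm v_0,\dots,\pm v_n)$ agree up to rotation and reversal. Now $\det(v_0,v_n)\geq2$ is the determinant of the string, so $(v_n,v_0)$ is the only adjacent pair which is not a lattice basis. The strings therefore agree up to reversal.
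\end{proof}

\end{document}
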